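\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\usepackage{theorem,enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\normalfont}
  \newtheorem{definition}[theorem]{Definition}
  \newtheorem{remark}[theorem]{Remark}
  \newtheorem{earlier}[theorem]{Earlier results}
  \newtheorem{example}[theorem]{Example}}

\newcommand{\bR}{{\mathbb R}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
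\newcommand{\cX}{{\cal X}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\id}{{\rm id}}
\newcommand{\Qm}{Q_{\min}}
\newcommand{\um}{u_{\min}}
\newcommand{\Floc}{F^+_{\rm loc}}

\begin{document}
\title{Classical $n$-body scattering with\\
long-range potentials and bound clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For pair potentials of order $r^{-\alpha}$, $\alpha>1/2$, F\'ejoz, Knauf and
Montgomery conjugated the $n$-body flow to the free flow on the set of states
whose particles all separate linearly. We extend this conjugacy, for every
$\alpha>0$, to states which break up into bound clusters with periodic internal
motion (or integrable motion, for forces of gravitational type). For Newtonian
systems of single bodies and binaries we find the exact differentiability class.
With at most one binary the conjugacy is analytic. With two or more it is $C^2$
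and nowhere $C^3$, and the asymptotic velocity is $C^4$ and nowhere $C^5$.
Up to a null set, these results cover all Newtonian motions having an asymptotic
velocity in which no three bodies agree.
\end{abstract}

\tableofcontents

%----------------------------------------------------
\section{Main results and set-up}
%----------------------------------------------------

\subsection{Main results}

When a system of $n$ particles disintegrates, the fragments need not be single
particles. {\sc F\'ejoz}, {\sc Knauf} and {\sc Montgomery} \cite{FKM} treat the
case in which they are. They give a criterion for escape, prove that the
asymptotic velocity is smooth, and conjugate the dynamics to free motion if the
decay exponent satisfies $\alpha>1/2$.

We extend these three results to fragments which are bound clusters, and allow
every $\alpha>0$. See Theorems \ref{thm:free}, \ref{thm:velocity} and, for the
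main result, Theorem \ref{thm:main}. Clusters bring a new phenomenon.
Resonances between two of them limit the smoothness of the scattering data,
however far apart they are. Theorem \ref{thm:sharp} shows that for Newton's
potential our differentiability classes are optimal, and Theorem
\ref{thm:complete} is a form of asymptotic completeness.

\subsection{Setup and notation for clusters and potentials}

We consider $n$ particles in $\bR^d$ with Hamiltonian
\[H(p,q)=\sum_{i}\frac{\|p_i\|^2}{2m_i}+\sum_{i<j}V_{i,j}(q_i-q_j)\]
and possibly incomplete flow $\Phi$. We set $V_{j,i}(q):=V_{i,j}(-q)$.

\begin{definition}\quad\\
The potential is \emph{long range} if each $V_{i,j}$ is smooth on $\bR^d$ or on
$\bR^d\setminus\{0\}$, and for some $\alpha>0$ and all multi-indices $\gamma$
\begin{equation}\label{decay}
\pa^\gamma V_{i,j}(q)=\cO\big(\|q\|^{-\alpha-|\gamma|}\big)\qquad(\|q\|\to\infty).
\end{equation}
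It is of \emph{gravitational type} if $V_{i,j}=m_im_jW$ with one even function
$W$. It is \emph{Coulombic} if each $V_{i,j}$ is a multiple of $1/\|q\|$, and
\emph{Newtonian} if $V_{i,j}=-m_im_j/\|q\|$.
\end{definition}

All our potentials are long range, and without loss of generality
$\alpha\in(0,1]$. Finitely differentiable potentials are discussed in the
appendix.

Let $\cC$ be a partition of $\{1,\dots,n\}$ into at least two \emph{clusters}.
Those containing more than one particle are numbered $a=1,\dots,b$. Cluster $a$
has center of mass $Q_a$ and total momentum $P_a$. For $i\in a$ we write
$q_i=Q_a+y_i$, and $y^a:=(y_i)_{i\in a}$. The internal state $z_a$ consists of
$y^a$ and its conjugate momentum, and $h_a(z_a)$ is the internal energy. With
$\cM$ the matrix of cluster masses,
\[H=K(P)+\sum_{a=1}^b h_a(z_a)+U(Q)+R(Q,z),\qquad
K(P):=\tfrac12\langle P,\cM^{-1}P\rangle .\]
Here $U+R$ is the interaction between different clusters, and $U$ is its value
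at $y=0$.

\begin{definition}\label{def:channel}\quad\\
An \emph{(integrable) channel} consists of $\cC$ and a product
$Z=Z_1\times\dots\times Z_b$ of open sets of internal states with the following
property. Each $Z_a$ is covered by open sets having smooth coordinates
$(w_a,\theta_a)\in({\rm ball})\times\bT^{d_a}$, in which the flow of $h_a$ reads
\[\dot w_a=0,\qquad \dot\theta_a=\omega_a(w_a).\]
The channel is \emph{periodic} if in all these charts $d_a=1$ and $\omega_a$ is
a smooth positive function of $h_a$.
\end{definition}

\begin{example}[Channels]\quad\\[-6mm]
\begin{enumerate}[1.]
\item For $b=0$ the set $Z$ is a point. This periodic channel is the one studied
in \cite{FKM}.
\item Let the potential be Coulombic, $d\ge2$, and let the clusters be single
particles and attracting pairs (\emph{binaries}). In the \emph{Kepler channel}
of $\cC$, the set $Z_a$ consists of all states of negative energy and non-zero
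angular momentum. This channel is periodic, with $\omega_a$ proportional to
$|h_a|^{3/2}$. A disc transverse to the Kepler flow and the mean anomaly counted
from it give an analytic chart.
\item For $d=1$, pairs oscillating in a potential well give periodic channels.
For any $d$, clusters on open families of Liouville tori give integrable ones.
\hfill$\Diamond$
\end{enumerate}
\end{example}

\begin{definition}\label{def:sigma}\quad\\
A channel is \emph{admissible} if it is periodic or the potential is of
gravitational type. Its \emph{coupling order} is given by the first line that
applies:
\[\sigma:=\begin{cases}
\infty&\text{periodic channel with }b\le1,\\
4+\alpha&\text{periodic channel, potential of gravitational type},\\
2+\alpha&\text{any other admissible channel}.
\end{cases}\]
\end{definition}

\subsection{Asymptotic freedom of clusters}

\begin{definition}\quad\\
The \emph{free region} $F^+$ of a channel is the set of states $x$ whose
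solution exists for all $t\ge0$ and satisfies:
\begin{enumerate}[$\bullet$]
\item $v^+(x):=\lim_{t\to\infty}Q(t)/t$ exists, and $v_a^+\ne v_c^+$ for distinct
clusters $a,c$;
\item $z(t)$ eventually stays in a compact subset of $Z$.
\end{enumerate}
\end{definition}

So $v^+_a$ is the asymptotic velocity of every particle of cluster $a$. To
recognize $F^+$ in finite time we use
\[\Qm:=\min_{a\ne c}\|Q_a-Q_c\|,\qquad
\um:=\min_{a\ne c}\frac{d}{dt}\|Q_a-Q_c\|.\]
Let $\psi\in C_c^\infty(Z)$ be a first integral of the internal flow
$\Phi^{\rm int}$, generated by $\sum h_a$. By \eqref{decay} there are
$\rho,C>0$ such that for $z\in{\rm supp}\,\psi$ and $\Qm\ge\rho$ the state is
non-singular and
\begin{equation}\label{C:def}
\|\ddot Q_a-\ddot Q_c\|\le\tfrac12\alpha C\,\Qm^{-1-\alpha},\qquad
|\dot\psi|\le\alpha C\,\Qm^{-1-\alpha}.
\end{equation}
With $\cE:=\um^2-C\Qm^{-\alpha}$, the \emph{finally free region} is
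\[\Floc(\psi):=\big\{\Qm>\rho,\ \ \um>0,\ \ \cE>0,\ \
\psi>C\Qm^{-\alpha}/\sqrt\cE\,\big\}.\]
For $b=0$ the last condition is omitted.

\begin{theorem}[Finally free region]\label{thm:free}\quad\\
In every channel the open sets $\Floc(\psi)$ are forward invariant. A state lies
in $F^+$ if and only if its forward orbit enters one of them. In particular
$F^+$ is open.
\end{theorem}

\begin{theorem}[Asymptotic velocity]\label{thm:velocity}\quad\\
In an admissible channel, $v^+$ is $C^j$ on $F^+$ for every integer $j<\sigma$.
\end{theorem}

\begin{earlier}[Final motions with clusters]\quad\\[-6mm]
\begin{enumerate}[$\bullet$]
\item For $b=0$ these theorems correspond to \cite[Theorems 1.10 and 1.12]{FKM}.
Our criterion differs from theirs. It uses radial velocities only, like the
classical three-body escape criteria, see {\sc Birkhoff} \cite[Chapter IX]{Bi}.
\item For three Newtonian bodies, the openness of the hyperbolic-elliptic region
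and the use of the limits of the osculating elements as first integrals go back
to {\sc Chazy} \cite{Cha}. We claim no priority for such statements. See
{\sc Moeckel} \cite{Mo} for a recent study of the isosceles case.
\item {\sc Marchal} and {\sc Saari} \cite{MS} describe clusters along individual
orbits. {\sc Sokolov} and {\sc Kholshevnikov} \cite{SK} study the existence of
first integrals in regions of escape.\hfill$\Diamond$
\end{enumerate}
\end{earlier}

\subsection{Comparison with the decoupled flow}

Let $\Pi$ be the set of momenta $P$ for which the cluster velocities are
pairwise distinct. On $F_0:=\{(P,Q,z)\mid P\in\Pi,\ z\in Z\}$ we have the
\emph{decoupled flow}
\[\Phi^{(0)}_t(P,Q,z):=\big(P,\ Q+t\cM^{-1}P,\ \Phi_t^{\rm int}(z)\big).\]
As usual for long-range forces, the motion of the centers has to be corrected
before the two flows can be compared.

\begin{definition}\quad\\
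A \emph{modifier} is a function $S\in C^\infty([1,\infty)\times\Pi)$ such that,
with $\nabla S:=\nabla_PS$ and $E:=\pa_tS-K-U(\nabla S)$,
\begin{equation}\label{modifier}
\nabla S=t\cM^{-1}P+o(t),\qquad \pa_P^\gamma S=\cO(t),\qquad
\pa_P^\gamma E=\cO(t^{-1-\ep})
\end{equation}
for some $\ep>0$ and all $\gamma$, as $t\to\infty$, locally uniformly in $P$. It
defines the symplectomorphisms
$\Phi^S_t(P,Q,z):=\big(P,\,Q+\nabla S(t,P),\,\Phi^{\rm int}_t(z)\big)$ of $F_0$.
\end{definition}

Modifiers exist for all $\alpha>0$ (Lemma \ref{lem:modifier}). For $\alpha>1/2$
one can take {\sc Dollard}'s \cite{Do}, in the form used in \cite{FKM}:
\begin{equation}\label{dollard}
S(t,P)=tK(P)+\int_0^tU\big(\sqrt{1+\tau^2}\,\cM^{-1}P\big)\,d\tau .
\end{equation}

\begin{theorem}[Conjugacy]\label{thm:main}\quad\\
Consider a long range potential with any $\alpha>0$, an admissible channel and a
modifier $S$.
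\begin{enumerate}[1.]
\item The inverse Dollard-M\o ller transformation
\[\Omega_*:=\lim_{t\to\infty}(\Phi^S_t)^{-1}\circ\Phi_t:\ F^+\to F_0\]
exists as a locally uniform limit, and
$\Omega_*\circ\Phi_t=\Phi^{(0)}_t\circ\Omega_*$.
\item $\Omega_*$ is a homeomorphism onto an open set which every orbit of
$\Phi^{(0)}$ enters. If $\Phi$ is complete, this set is $F_0$.
\item For every integer $1\le j<\sigma-2$, the map $\Omega_*$ is a $C^j$
symplectomorphism onto its image.
\item For Coulombic potentials, Kepler channels with $b\le1$ and the modifier
\eqref{dollard}, $\Omega_*$ is real analytic.
\end{enumerate}
\end{theorem}

The momentum component of $\Omega_*$ is $\cM v^+$. For Newtonian systems with
several binaries $\sigma=5$, so $v^+$ is $C^4$ and $\Omega_*$ is $C^2$. Although
the equations of motion are analytic, neither class can be raised.

\begin{theorem}[Optimality]\label{thm:sharp}\quad\\
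Consider the Newtonian potential with arbitrary masses, $d\ge2$, and a Kepler
channel with $b\ge2$. Then $v^+$ is $C^5$ on no non-empty open subset of $F^+$,
and $\Omega_*$ is $C^3$ on no such set.
\end{theorem}

Let $\cF^+$ be the union of the free regions of all Kepler channels, including
the one with $b=0$.

\begin{theorem}[Completeness]\label{thm:complete}\quad\\
Let the potential be Newtonian, $d\ge2$ and $n\ge3$. Among the states for which
all limits $\lim_{t\to\infty}q_i(t)/t$ exist in $\bR^d$ and no three of them
coincide, those outside $\cF^+$ form a set of Lebesgue measure zero.
\end{theorem}

For $n=3$ this covers almost every state of positive energy, see Corollary
\ref{cor:three}. We prove nothing about clusters with non-integrable motion.

\begin{earlier}[M\o ller transformations]\quad\\[-6mm]
\begin{enumerate}[$\bullet$]
\item For $b=0$ and $\alpha>1/2$ the conjugacy is
\cite[Theorems 1.14 and 5.3]{FKM}. Small exponents were treated for two bodies
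by {\sc Herbst} \cite{He} and by {\sc Derezi\'nski} and {\sc G\'erard}
\cite{DG}. Our modifiers, and the idea of our injectivity proof, come from these
works.
\item For power law potentials with any exponent, {\sc Wu} \cite{Wu1,Wu2}
recently parametrized the hyperbolic solutions bijectively by their asymptotic
data. He also treats parabolic clusters, but not bound ones. Analyticity for
Newtonian hyperbolic motions is in {\sc Duignan} et al.\ \cite{DMMY}. So the
contribution of Theorem \ref{thm:main} lies in the case $b\ge1$.
\item M\o ller transformations with arbitrary bound clusters are known under
much stronger decay assumptions: finite range in {\sc Hunziker} \cite{Hu},
superexponential decay in \cite[section 5.10]{DG}.
\item Solutions asymptotic to invariant tori under perturbations which decay in
time were constructed by {\sc Canadell} and {\sc de la Llave} \cite{CL} and by
{\sc Scarcella} \cite{Sc}.
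\item We know of no earlier version of Theorem \ref{thm:sharp}. An analogue at
short distances is the finite differentiability of the regularization of
simultaneous binary collisions, found by {\sc Mart\'{\i}nez} and {\sc Sim\'o},
see \cite{DD}.\hfill$\Diamond$
\end{enumerate}
\end{earlier}

\subsection{Summary: Main notations}

\begin{tabular}{ll}
$(P,Q)$ & momenta and centers of the clusters\\
$z=(w,\theta)$, $\omega$ & internal states and frequencies
(definition \ref{def:channel})\\
$b$ & number of clusters with more than one particle\\
$\sigma$ & coupling order (definition \ref{def:sigma})\\
$F^+$, $F_0$ & free regions of $\Phi$ and of the decoupled flow $\Phi^{(0)}$\\
$\Omega_*$ & inverse Dollard-M\o ller transformation\\
$\Sigma^\mu$, $\cX^\mu$ & decaying functions and vector fields
(section \ref{sect:reg})
\end{tabular}

%----------------------------------------------------
\section{When have the clusters escaped?}\label{sect:free}
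%----------------------------------------------------

\textbf{Proof of Theorem \ref{thm:free}:}\\
$\bullet$
Along a solution, $\Qm$ and $\um$ are minima of finitely many $C^1$ functions.
Any curve $r$ avoiding the origin satisfies
$\frac{d^2}{dt^2}\|r\|\ge-\|\ddot r\|$. So while a solution is in $\Floc(\psi)$,
\eqref{C:def} gives for almost all times
\[\dot Q_{\min}\ge\um\ge\sqrt\cE,\qquad
\dot u_{\min}\ge-\tfrac12\alpha C\Qm^{-1-\alpha}.\]
Hence $\dot\cE\ge\alpha C\Qm^{-1-\alpha}(\dot Q_{\min}-\um)\ge0$, and then
\[\frac d{dt}\Big(\psi-\frac{C\Qm^{-\alpha}}{\sqrt\cE}\Big)\ \ge\
\alpha C\Qm^{-1-\alpha}\Big(\frac{\dot Q_{\min}}{\sqrt\cE}-1\Big)\ \ge\ 0 .\]
So none of the defining inequalities can become an equality. As $z$ stays in
${\rm supp}\,\psi$ and $\dot P$ is bounded, the solution exists for all $t\ge0$.
Moreover $\Qm(t)\ge\Qm(0)+t\sqrt{\cE(0)}$. Thus $\dot P=\cO(t^{-1-\alpha})$,
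locally uniformly in the initial state. The cluster velocities converge to
distinct limits, and $\Floc(\psi)\subseteq F^+$.\\
$\bullet$
Conversely let $x_0\in F^+$. Then $\Qm$ grows linearly, so $\dot P$ is
integrable, $\dot Q\to v:=v^+(x_0)$ and $\um\to\min_{a\neq c}\|v_a-v_c\|>0$.
Choose a limit point of $z(t)$ and a chart around it, in which it has
$w$-coordinate $w_*$. Let $\psi$ be a bump function of $w$ with $\psi(w_*)=1$,
extended by zero. Along a sequence of times tending to infinity we have
$\psi\to1$. So the orbit enters $\Floc(\psi)$.\hfill$\Box$\\[2mm]
The support of $\psi$ in the variable $w$ can be taken arbitrarily small, and
$\Floc(\psi)$ is open. With the uniform bound on $\dot P$ this yields the
following. For every $\delta>0$ there are a time $T$ and a neighborhood of $x_0$
whose orbits all satisfy
\begin{equation}\label{trapped}
\|\cM^{-1}P-v\|<\delta,\qquad\|Q/t-v\|<\delta,\qquad\|w-w_*\|<\delta
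\end{equation}
for $t\ge T$. Estimates along orbits will be uniform on such neighborhoods.

%----------------------------------------------------
\section{Regularity of the asymptotic velocity}\label{sect:reg}
%----------------------------------------------------

Each derivative with respect to the initial state costs a factor $t$ when it
falls on an angle $\theta_a$. We therefore remove the angles from the equations
as far as this is possible without small divisors. The tool is classical
averaging over one angle at a time.

Fix $v\in\cM^{-1}\Pi$, a chart $(w,\theta)$ and a value $w_*$. Let $\cD_\delta$
be the set of $x=(P,Q,w,\theta)$ which satisfy \eqref{trapped} for some
$t>1/\delta$. After lifting the angles it is convex. For small $\delta$ the
quantities $\Qm$, $\|Q\|$ and $t$ are comparable on it.

\begin{definition}\quad\\
$\Sigma^\mu$ is the space of smooth functions $u$, defined on some $\cD_\delta$,
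with
\[\pa_Q^\gamma\,\pa_{(P,w,\theta)}^{\gamma'}u=\cO\big(\|Q\|^{-\mu-|\gamma|}\big)
\qquad\text{for all }\gamma,\gamma'.\]
$\cX^\mu$ is the space of vector fields $f=(f_P,f_Q,f_w,f_\theta)$ with
$f_P,f_Q\in\Sigma^{\mu+1}$ and $f_w,f_\theta\in\Sigma^\mu$. An element of these
spaces is \emph{angle-free} if it does not depend on $\theta$. It is
\emph{separated} if it is a sum of elements of the same space, each depending on
at most one of the $\theta_a$.
\end{definition}

For $\chi\in\cX^{1+\alpha}$, both $\chi$ and $D\chi$ are
$\cO(\delta^{1+\alpha})$ on $\cD_\delta$. So for small $\delta$ the map
$\id+\chi$ is a diffeomorphism of $\cD_\delta$ onto a set between
$\cD_{\delta/2}$ and $\cD_{2\delta}$. Composition with it preserves the spaces
$\Sigma^\mu$, and the statement \eqref{trapped} remains true in the new
variables.

The interaction of clusters $a$ and $c$ is
$I_{a,c}(y^a,y^c):=\sum_{i\in a,\,j\in c}V_{i,j}(Q_a-Q_c+y_i-y_j)$. We split
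$R=\sum_aR_a+G$, where
\begin{align*}
R_a&:=\textstyle\sum_{c\ne a}\big(I_{a,c}(y^a,0)-I_{a,c}(0,0)\big),\\
G&:=\textstyle\sum_{a<c}\big(I_{a,c}(y^a,y^c)-I_{a,c}(y^a,0)-I_{a,c}(0,y^c)
+I_{a,c}(0,0)\big).
\end{align*}
Apply Taylor's formula to $I_{a,c}(\lambda y^a,\lambda'y^c)$. Each derivative in
$\lambda$ or $\lambda'$ gains one power of $\|Q\|^{-1}$. For gravitational type,
the $\lambda$-derivative vanishes at $\lambda=0$, since $\sum_{i\in a}m_iy_i=0$,
and likewise for $\lambda'$. So with $\nu:=2+\alpha$ for gravitational type and
$\nu:=1+\alpha$ otherwise,
\begin{equation}\label{orders}
R_a\in\Sigma^\nu,\qquad G\in\Sigma^{2\nu-\alpha},\qquad G=0\ \text{ if }b\le1 .
\end{equation}
For periodic channels with $b\ge2$ we have $2\nu-\alpha=\sigma$. Writing $X_u$
for the Hamiltonian vector field of $u$, that of $H$ is
\[X=X_0+X_R,\qquad X_0:=\big(-\nabla U(Q),\ \cM^{-1}P,\ 0,\ \omega(w)\big),
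\qquad X_R\in\cX^\nu .\]
In a periodic channel, with $\omega_a':=d\omega_a/dh_a$, antisymmetry of the
Poisson bracket gives for any function $u$
\begin{equation}\label{adiabatic}
D\omega_a\,(X_u)_w=-\,\omega_a'\,\omega_a\,\pa_{\theta_a}u .
\end{equation}

\begin{lemma}[Normal form]\label{lem:normal}\quad\\
Let the channel be admissible, and $s\le\sigma$ finite. There is a change of
variables $\id+\chi$, $\chi\in\cX^{1+\alpha}$, which turns $X$ into $X_0+f+g$,
where
\[f\in\cX^{1+\alpha}\text{ is angle-free},\qquad
D\omega\,f_w\in\Sigma^{2+\alpha},\qquad g\in\cX^s.\]
For Newtonian Kepler channels one can achieve $f\in\cX^3$ and $g-X_G\in\cX^6$.
\end{lemma}
\textbf{Proof:}
For a non-periodic admissible channel $\nu=\sigma$, and we take $\chi=f=0$. So
let the channel be periodic.\\
$\bullet$
Let $X$ be any field with $X-X_0\in\cX^\nu$, and let $\chi\in\cX^\mu$ with
$\mu\ge\nu$. The transformed field
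$\tilde X=(1+D\chi)^{-1}X\circ(\id+\chi)$ satisfies
\[\tilde X-X=(1+D\chi)^{-1}\big[X\circ(\id+\chi)-X-D\chi\,X\big].\]
By Taylor's formula the bracket equals $DX_0\,\chi-D\chi\,X_0\in\cX^\mu$ modulo
$\cX^{\mu+\nu}$. The factor in front changes it by an element of $\cX^{2\mu}$.
Hence
\begin{equation}\label{step}
\tilde X=X+\cN\chi-\omega\cdot\pa_\theta\chi+\cL\chi\quad\bmod\cX^{\mu+\nu},
\end{equation}
where
\begin{align*}
\cN\chi&:=\big(0,\ \cM^{-1}\chi_P,\ 0,\ D\omega\,\chi_w\big)\in\cX^\mu,\\
\cL\chi&:=\big(-D^2U\,\chi_Q,0,0,0\big)-\pa_Q\chi\,\cM^{-1}P+\pa_P\chi\,\nabla U
\in\cX^{\mu+1}.
\end{align*}
Note that $\cN^2=0$, and that $\cL\chi$ is separated if $\chi$ is.\\
$\bullet$
Let $u=\sum_au_a\in\cX^\mu$ be a separated summand of $X$, with $\theta$-average
$\bar u=\sum_a\bar u_a$. Let $\cI_a$ be the inverse of $\omega_a\pa_{\theta_a}$
on functions of mean zero in $\theta_a$. Then
\[\chi:=\textstyle\sum_a(\cI_a+\cN\cI_a^2)(u_a-\bar u_a)\in\cX^\mu\]
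is separated and solves $\omega\cdot\pa_\theta\chi-\cN\chi=u-\bar u$. By
\eqref{step}, this step replaces $u$ by the sum of $\bar u$, a separated element
of $\cX^{\mu+1}$ and an error in $\cX^{\mu+\nu}$.\\
$\bullet$
Start with $u=\sum_aX_{R_a}$ and $\mu=\nu$, and iterate. Let $f$ be the sum of
the averages. After three steps the field is $X_0+f+X_G$ modulo $\cX^{2\nu}$,
because $\nu\le3$. By \eqref{orders} this gives the claims on $g$ for $b\ge2$
and in the Newtonian case. For $b\le1$ every field is separated. So the errors
can be included in the next $u$, and any order $s$ is reached.

Finally, modulo $\cX^{2+\alpha}$ the field $f$ is the average of
$\sum_aX_{R_a}$. By \eqref{adiabatic} this average does not contribute to
$D\omega\,f_w$.\hfill$\Box$\\[2mm]
From now on $s\in(2,\sigma]$ is finite and not an integer, and
$0<\ep\le\min(\alpha,s-2)$. Unless stated otherwise we use the variables of
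Lemma \ref{lem:normal}. The symbol $\pa^j$ denotes the derivative of order $j$
with respect to the initial state, and
\[\beta_j:=\max(j-s,0).\]

\begin{lemma}[Growth of derivatives]\label{lem:growth}\quad\\
Along the orbits \eqref{trapped}, for all $j\ge1$,
\begin{equation}\label{growth}
\begin{aligned}
\pa^jP&=\cO(t^{\beta_j}),&\qquad\pa^jQ&=\cO(t^{1+\beta_j}),\\
\pa^jw&=\cO(t^{\beta_{j+1}}),&\pa^j\theta&=\cO(t^{1+\beta_{j+1}}).
\end{aligned}
\end{equation}
For $u\in\Sigma^\mu$, evaluated along these orbits, and $j\ge0$,
\begin{equation}\label{chain}
\pa^ju=\begin{cases}
\cO(t^{\beta_j-\mu})&\text{if }u=u(P,Q),\\
\cO(t^{\beta_{j+1}-\mu})&\text{if $u$ is angle-free},\\
\cO(t^{j-\mu})&\text{in general}.\end{cases}
\end{equation}
\end{lemma}
\textbf{Proof:}
The sequences $(\beta_j)$ and $(\beta_{j+1})$ are superadditive, and
$1+\beta_{j+1}\le j$ for $j\ge1$. Each $Q$-derivative of $u$ gains a factor
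$t^{-1}$. So by the chain rule, \eqref{growth} up to order $j$ implies
\eqref{chain}.

Assume \eqref{growth} for the orders below $j$. Let $\Lambda(t)$ be the largest
of the four norms in \eqref{growth}, each divided by the asserted power of $t$.
The terms of $\pa^ju$ which involve only lower derivatives of the solution obey
\eqref{chain}. The remaining term $Du\,\pa^jx$ is bounded by $C\Lambda$ times
$t^{\beta_j-\mu}$, $t^{\beta_{j+1}-\mu}$ or $t^{1+\beta_{j+1}-\mu}$ in the three
cases. We apply this to $\nabla U$, $f$ and $g$, and use
$\beta_{j+1}\le\beta_j+1$:
\begin{align*}
\|\pa^j\dot P\|+\|\pa^j(\dot Q-\cM^{-1}P)\|
&\le Ct^{\beta_j-1-\ep}(1+\Lambda)+Ct^{j-s-1},\\
\|\pa^j\dot w\|+\|\pa^j(\dot\theta-\omega(w))\|
&\le Ct^{\beta_{j+1}-1-\ep}(1+\Lambda)+Ct^{j-s}.
\end{align*}
Put $J(t):=1+\int_T^t\tau^{-1-\ep}\Lambda(\tau)\,d\tau$. As $s$ is not an
integer, integration gives $\|\pa^jP\|\le Ct^{\beta_j}J$ and
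$\|\pa^jw\|\le Ct^{\beta_{j+1}}J$. The latter bound then also holds for
$\pa^j\omega(w)$. Since $J$ is increasing, a second integration gives the
corresponding bounds for $\pa^jQ$ and $\pa^j\theta$. So $\Lambda\le CJ$, and
$\Lambda$ is bounded by Gronwall's lemma.\hfill$\Box$\\[2mm]
\textbf{Proof of Theorem \ref{thm:velocity}:}
Choose $s>j$. Applying \eqref{chain} to $\dot P=-\nabla U+f_P+g_P$, we get
$\pa^i\dot P=\cO(t^{-1-\alpha}+t^{i-s-1})$ for $i\le j$. This is integrable, so
$P(t)$ converges in $C^j$. As $\chi\to0$ along the orbits, the limit is
$\cM v^+$.\hfill$\Box$

%----------------------------------------------------
\section{The Dollard-M\o ller conjugacy}\label{sect:conj}
%----------------------------------------------------

The following construction is the iteration of {\sc Herbst} \cite{He}.

\begin{lemma}\label{lem:modifier}
Modifiers exist for every $\alpha>0$. For $\alpha>1/2$, \eqref{dollard} is one.
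\end{lemma}
\textbf{Proof:}
Let $\tilde U$ be smooth everywhere and equal to $U$ where $\Qm\ge1$. Set
\[S_0:=tK,\qquad
S_{l+1}:=tK+\int_1^t\tilde U\big(\nabla S_l(\tau,P)\big)\,d\tau .\]
Let $L:=\lfloor1/\alpha\rfloor$ and $1/(L+1)<\beta<\alpha$, so that $L\beta<1$.
We claim that $\pa_t(S_{l+1}-S_l)=\cO(t^{-(l+1)\beta})$ for $0\le l\le L$, and
the same for all $P$-derivatives. For $l=0$ this follows from \eqref{decay}. If
it holds for the indices below $l$, then $S_l-S_{l-1}=\cO(t^{1-l\beta})$ and
$S_l-S_0=\cO(t^{1-\beta})$, again with all $P$-derivatives. The mean value
formula for $U(\nabla S_l)-U(\nabla S_{l-1})$ gives the claim for $l$.

Now $S=S_L$ has $E=-\pa_t(S_{L+1}-S_L)$ for large $t$, so it satisfies
\eqref{modifier}. For \eqref{dollard} the same mean value argument gives
$\pa_P^\gamma E=\cO(t^{-2\beta})$ for every $\beta<\alpha$.\hfill$\Box$\\[2mm]
\textbf{Proof of Theorem \ref{thm:main}:}\\
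We take $\ep$ so small that \eqref{modifier} holds as well, and set
\[\xi:=(P,Y,w,\varphi),\qquad Y:=Q-\nabla S(t,P),\qquad
\varphi:=\theta-t\,\omega(w).\]
In the original variables, $\xi(t)$ is $(\Phi_t^S)^{-1}\circ\Phi_t(x)$. Passing
to the variables of Lemma \ref{lem:normal} changes $\xi$ by $\cO(t^{-\alpha})$,
so we may use these to compute its limit.

Let $F:=f+g$. Then $F\in\cX^{1+\ep}$ and $D\omega\,F_w\in\Sigma^{2+\ep}$. By the
definition of $E$,
\begin{equation}\label{HJ}
\pa_t\nabla S=\cM^{-1}P+D^2S\,\nabla U(\nabla S)+\nabla E .
\end{equation}
So the equations of motion become
\begin{equation}\label{xi}
\dot P=-\nabla U+F_P,\quad\ \dot Y=AY+B,\quad\ \dot w=F_w,\quad\
\dot\varphi=F_\theta-t\,D\omega\,F_w,
\end{equation}
where
\[A:=D^2S\int_0^1D^2U\big(\lambda Q+(1-\lambda)\nabla S\big)\,d\lambda,\qquad
B:=F_Q-D^2S\,F_P-\nabla E .\]
Where \eqref{trapped} holds and $t$ is large, both $Q/t$ and $\nabla S/t$ are
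close to $v$. There
\begin{equation}\label{integrable}
\dot P,\ A,\ B,\ \dot w,\ \dot\varphi\ =\ \cO(t^{-1-\ep}).
\end{equation}

\medskip\noindent{\large\it Proof of part 1.}\\
By \eqref{integrable} and Gronwall's lemma $Y$ is bounded. So $\xi(t)$
converges, uniformly near $x_0$. By \eqref{HJ}, $\pa_t\nabla S\to\cM^{-1}P$.
Hence $(\Phi_T^S)^{-1}\circ\Phi^S_{T+t}\to\Phi_t^{(0)}$ locally uniformly as
$T\to\infty$, which gives the intertwining relation.

\medskip\noindent{\large\it Proof of part 2.}\\
$\bullet$
Let two orbits have the same limit of $\xi$. They share $v$ and $w_*$, so one
normal form serves for both. Denote differences by $\Delta$, and lift the angles
so that $\Delta\varphi\to0$. Then $\Delta x=\cO(t)$. The first derivatives of
the functions $\dot P$ and $\dot\omega=D\omega\,F_w$ lie in $\Sigma^{2+\ep}$,
and $\Delta P,\Delta\omega\to0$. Therefore
\begin{equation}\label{unique}
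\begin{aligned}
\|\Delta P\|+\|\Delta\omega\|
&\le C\int_t^\infty\tau^{-2-\ep}\|\Delta x(\tau)\|\,d\tau,\\
\|\Delta\dot x\|&\le C\big(\|\Delta P\|+\|\Delta\omega\|\big)
+Ct^{-1-\ep}\|\Delta x\|.
\end{aligned}
\end{equation}
If $\Delta x=\cO(t^\kappa)$ with $0\le\kappa\le1$, then
$\Delta\dot x=\cO(t^{\kappa-1-\ep})$. So $\kappa$ can be replaced by
$\max(\kappa-\ep/2,0)$, and after finitely many steps $\Delta x$ is bounded.
Then $\Delta P$ and $\Delta\omega$ are $\cO(t^{-1-\ep})$, and
\[\Delta Q=\Delta Y+\cO(t\|\Delta P\|)\to0,\qquad
\Delta\theta=\Delta\varphi+t\,\Delta\omega\to0 .\]
Thus $\Delta x\to0$. Integrating \eqref{unique} from infinity gives
\[\sup_{\tau\ge t}\|\Delta x\|\le Ct^{-\ep}\sup_{\tau\ge t}\|\Delta x\|.\]
So $\Delta x=0$ for large $t$, and $\Omega_*$ is injective. By invariance of
domain it is a homeomorphism onto an open set.\\
$\bullet$
Let $\xi_*=(\cM v,Y_*,w_*,\varphi_*)\in F_0$, and take the normal form for
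$(v,w_*)$. For $\xi$ in a small closed ball around $\xi_*$ and large $t$,
\eqref{trapped} holds, so $\dot\xi=\cO(t^{-1-\ep})$ there. Hence for $T$ large
and all $T'>T$, the solution of \eqref{xi} with $\xi(T')=\xi_*$ stays in this
ball on $[T,T']$. It satisfies $\|\xi(t)-\xi_*\|\le Ct^{-\ep}$, with $C$
independent of $T'$. A limit point of the values $\xi(T)$, as $T'\to\infty$,
gives a solution obeying this bound on $[T,\infty)$. Its state $x$ at time $T$
lies in $F^+$, and $\Omega_*(x)=\Phi_T^{(0)}(\xi_*)$. If $\Phi$ is complete,
then $\xi_*=\Omega_*(\Phi_{-T}(x))$.

\medskip\noindent{\large\it Proof of part 3.}\\
Choose $s>j+2$, so that $\beta_{j+1}=0$. By Lemma \ref{lem:growth} and
\eqref{modifier}, for $i\le j$,
\[\pa^i\dot P,\ \pa^iA,\ \pa^iB,\ \pa^i\dot w,\ \pa^i\dot\varphi\ =\
\cO\big(t^{-1-\ep}+t^{1+i-s}\big).\]
The worst term is $t\,D\omega\,g_w$. For $t\,D\omega\,f_w$ we used that
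$D\omega\,f_w\in\Sigma^{2+\alpha}$ is angle-free. These bounds are integrable.
Gronwall's lemma and induction on $i$ show that $\pa^iY$ is bounded. So $\xi(t)$
converges in $C^j$, and $\Omega_*$ is $C^j$.

The normal form was not canonical. To see that $\Omega_*$ is symplectic we use
the Eliashberg-Gromov theorem in the form \cite[section 2.2, Theorem 3]{HZ}:
\emph{if symplectic embeddings of a ball into $\bR^{2N}$ converge locally
uniformly, and the limit is differentiable at the center, then its derivative
there is symplectic.} It applies to the maps $(\Phi^S_t)^{-1}\circ\Phi_t$. In
particular $D\Omega_*$ is invertible, and the inverse of $\Omega_*$ is $C^j$,
too.

\medskip\noindent{\large\it Proof of part 4.}\\
Here we use the original variables, so that \eqref{xi} holds with $F=X_R$. Now
$\alpha=1$ and $S=tK+{\rm arsinh}(t)\,U(\cM^{-1}P)$. Let $b=1$, and choose an
analytic chart. For small $\delta$, the functions $U$, $R$ and the field $X$
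extend holomorphically, with the same bounds, to complex $(P,Q,w)$ satisfying
the inequalities of $\cD_\delta$ and to $|{\rm Im}\,\theta|<\delta$.

A complex frequency would drive $\theta$ out of this strip. We avoid this by
letting time become complex instead. For real $\tau\ge T$ we solve
\[\frac{dx}{d\tau}=\kappa X,\qquad\frac{dt}{d\tau}=\kappa,\qquad t(T)=T,\]
where
\[\kappa:=\frac{\omega(w_*)}{\omega(w)+(X_R)_\theta}
=1+\cO\big(\|w-w_*\|+\|Q\|^{-2}\big).\]
Then $d\theta/d\tau=\omega(w_*)$ is real, and ${\rm Im}\,\theta$ is constant.

Take $\eta\ll\delta$ and $T$ large. We allow all complex initial values with
$|{\rm Im}\,\theta|<\eta$ which satisfy \eqref{trapped} at $t=T$, with $\eta$ in
place of $\delta$. They form a neighborhood of $\Phi_T(x_0)$. As long as
\eqref{trapped} holds with $\tau$ in place of $t$, the derivatives of $P$ and
$w$ are $\cO(\tau^{-2})$. By integration,
\[\|\cM^{-1}P-v\|,\quad\|w-w_*\|,\quad\|Q/\tau-v\|,\quad|t/\tau-1|\]
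are then $\cO(\eta+1/T)$, hence less than $\delta/2$. So the solutions exist for
all $\tau\ge T$ and depend holomorphically on their initial values.

The function $S$ is holomorphic for these $(t,P)$, and $A=\cO(\tau^{-2})$,
$B=\cO(\tau^{-2}\log\tau)$. So $P$, $Y$ and $w$ converge uniformly. For the
phase, regard $\omega$ as a function of the energy $h$ of the binary, and put
$\tilde h:=h+R=h+\cO(\tau^{-2})$. Then
$d\tilde h/dt=\langle\nabla_QR,\cM^{-1}P\rangle=\cO(\tau^{-3})$, so that
\[\frac{d}{dt}\big(\theta-t\,\omega(\tilde h)\big)=\cO(\tau^{-2}),\qquad
\theta-t\,\omega(\tilde h)=\varphi+\cO(\tau^{-1}).\]
So $\varphi$ converges uniformly as well, and $\lim\xi$ is holomorphic. For real
initial values we have only reparametrized time, so $\lim\xi$ composed with
$\Phi_T$ is $\Omega_*$. For $b=0$ the same argument works with $\kappa=1$.
\hfill$\Box$

\begin{remark}[Surface of section]\quad\\
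The function $\langle P,Q\rangle/2K(P)$ grows at unit rate along $\Phi^{(0)}$.
So for complete flows the preimage of its zero set under $\Omega_*$ meets each
orbit in $F^+$ exactly once. This section is as smooth as $\Omega_*$.
\hfill$\Diamond$
\end{remark}

%----------------------------------------------------
\section{Resonant binaries}
%----------------------------------------------------

In this section we assume the hypotheses of Theorem \ref{thm:sharp}, so
$W(q)=-1/\|q\|$. Let $r_a$ be the relative position and $\bar m_a$ the reduced
mass of binary $a$. Since
$\sum_{i\in a}m_i\,y_i\otimes y_i=\bar m_a\,r_a\otimes r_a$, the expansion
leading to \eqref{orders} gives $G-\Gamma\in\Sigma^6$, where
\[\Gamma:=\frac14\sum_{1\le a<c\le b}\bar m_a\bar m_c\,
D^4W(Q_a-Q_c)\big[r_a\otimes r_a,\,r_c\otimes r_c\big].\]
This quadrupole-quadrupole term is homogeneous of degree $-5$ in $Q$. At a
resonance it contributes to $v^+$ an integral resembling
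$\int_1^\infty t^{-6}e^{i\lambda t}dt$, which is not $C^5$ at $\lambda=0$. Two
lemmas turn this observation into a proof.

\begin{lemma}\label{lem:difference}
Let $\phi(t,\lambda)$ be smooth for $t\ge T$ and $\lambda$ near $0$, and let
$k\ge1$. Assume that $\phi=\cO(t^{-k-1})$ and $\pa_\lambda^{k+1}\phi=\cO(1)$
uniformly. If $\int_T^N\pa_\lambda^k\phi(t,0)\,dt$ is unbounded as
$N\to\infty$, then $\int_T^\infty\phi(t,\lambda)\,dt$ is not $C^k$ near
$\lambda=0$.
\end{lemma}
\textbf{Proof:}
Form the $k$-th difference quotient at $0$ with step $1/N$. The integral over
$[N,\infty)$ contributes $\cO(N^kN^{-k})$. On $[T,N]$ the difference quotient of
$\phi$ is $\pa_\lambda^k\phi(t,0)+\cO(1/N)$. So the total is
$\int_T^N\pa_\lambda^k\phi(t,0)\,dt+\cO(1)$. For a $C^k$ function it would be
bounded.\hfill$\Box$

\begin{lemma}\label{lem:fourier}
For a dense set of $(v,z)\in\cM^{-1}\Pi\times Z$ there are integers
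$k_1,k_2\ne0$ with $k_1\omega_1+k_2\omega_2=0$, such that the coefficient of
$e^{i(k_1\theta_1+k_2\theta_2)}$ in the Fourier series of
$\theta\mapsto\Gamma(v,w,\theta)$ is not zero.
\end{lemma}
\textbf{Proof:}
After a small change of $z$, the ratio $\omega_1/\omega_2$ is rational and the
first two ellipses are not circles. Choose $k_1,k_2$ accordingly. Up to a
non-zero factor the coefficient is $D^4W(q)[\Theta_1,\Theta_2]$. Here
$q:=v_1-v_2\ne0$, and $\Theta_a$ is the $k_a$-th Fourier coefficient of
$r_a\otimes r_a$.

For an ellipse with semi-major axis $1$, eccentricity $e\in(0,1)$, mean anomaly
$\theta$ and eccentric anomaly $\vartheta$, Bessel's solution of Kepler's
equation \cite[section 17.2]{Wa} gives
\[\frac{d}{d\theta}\|r\|^2=2e\sin\vartheta=2(\vartheta-\theta)
=4\sum_{k\ge1}\frac{J_k(ke)}{k}\sin k\theta .\]
The first positive zero of the Bessel function $J_k$ exceeds $k$, see
\cite[section 15.3]{Wa}. So ${\rm tr}\,\Theta_a\neq0$.

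We now rotate the two binaries independently, which keeps their frequencies. The
function
\[(O_1,O_2)\mapsto
D^4W(q)\big[O_1\Theta_1O_1^\top,\,O_2\Theta_2O_2^\top\big]\]
is analytic on the connected group ${\rm SO}(d)^2$. So it suffices to show that
it does not vanish identically.\\
$\bullet$
For $d=2$ its mean is
$\frac14\,{\rm tr}\,\Theta_1\,{\rm tr}\,\Theta_2$ times the bi-Laplacian of $W$
at $q$, which equals $-9\|q\|^{-5}$.\\
$\bullet$
For $d\ge3$, the complex symmetric matrices split into two inequivalent
irreducible ${\rm SO}(d)$-modules, the scalar and the traceless matrices. As
$\Theta_a$ has rank one or two, it is not scalar. So the complex span of its
rotations contains all traceless symmetric matrices. Choose
$\zeta\in{\mathbb C}^d$ with $\zeta\cdot\zeta=0$ and $\zeta\cdot q\ne0$, for the
bilinear product. Then $\zeta\otimes\zeta$ is traceless, and
\[D^4W(q)[\zeta\otimes\zeta,\zeta\otimes\zeta]
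=-\frac{d^4}{d\lambda^4}\Big|_{\lambda=0}
\big(\|q\|^2+2\lambda\,\zeta\cdot q\big)^{-1/2}
=-105\,\frac{(\zeta\cdot q)^4}{\|q\|^9}\]
is not zero.\hfill$\Box$\\[2mm]
\textbf{Proof of Theorem \ref{thm:sharp}:}\\
$\bullet$ \emph{Choice of an orbit.}
Any non-empty open subset of $F^+$ has an open image under $\Omega_*$. In that
image choose a point $(\cM v,Y_*,w_*,\varphi_*)$ as in Lemma \ref{lem:fourier},
using an analytic chart. For $l=4,5$ set
\[\Gamma_l(t):=(\pa_{\theta_1}^l\Gamma)
\big(v,w_*,\varphi_*+t\,\omega(w_*)\big).\]
The time average $\bar\Gamma_l$ is the sum of the resonant terms in the Fourier
series of $\pa_{\theta_1}^l\Gamma$, evaluated at $\varphi_*$. It is an analytic
function of $\varphi_*$ with a non-zero Fourier coefficient. So after a small
change of $\varphi_*$ both $\bar\Gamma_4$ and $\bar\Gamma_5$ are non-zero.
Integration by parts gives
\begin{equation}\label{log}
\int_T^N\big(\Gamma_l(t)+o(1)\big)\frac{dt}t=\bar\Gamma_l\log N+o(\log N).
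\end{equation}

Let $x_0$ be the preimage of the chosen point. We use the Newtonian case of
Lemma \ref{lem:normal}, so that $f\in\cX^3$ and $g-X_\Gamma\in\cX^6$, and Lemma
\ref{lem:growth} with $s=9/2$. As $\dot\omega=\cO(t^{-3})$, the orbit of $x_0$
satisfies
\begin{equation}\label{limit}
\big(Q/t,\ w,\ \theta-t\,\omega(w_*)\big)\to(v,w_*,\varphi_*).
\end{equation}
The map $\Omega_*$ is a local diffeomorphism, and the $\omega_a$ are independent
functions on $Z$. So there is a line of initial states $x_0+\lambda x_1$ along
which the limit of $\omega$ has derivative $e_1=(1,0,\dots,0)$ at $\lambda=0$.
Since $w$ and $\varphi=\theta-t\omega(w)$ converge in $C^1$,
\begin{equation}\label{shear}
\pa_\lambda\theta=t\,\big(e_1+o(1)\big)\qquad\text{at }\lambda=0 .
\end{equation}
By \eqref{growth} we have $\pa^iP,\ \pa^iQ/t,\ \pa^iw=\cO(t^{i-1})$ for
$i\ge1$, and $\pa^i\theta=\cO(t^{i-1})$ for $i\ge2$. So in the chain rule only
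the term built from first derivatives of $\theta$ is of top order. With
\eqref{shear}, for $u\in\Sigma^\mu$,
\begin{equation}\label{top}
\pa_\lambda^ku=t^k\,\pa_{\theta_1}^ku+o(t^{k-\mu})\qquad\text{at }\lambda=0 .
\end{equation}
$\bullet$ \emph{The asymptotic velocity.}
We have
\[\dot P=-\nabla U+f_P-\nabla_Q\Gamma\quad\bmod\Sigma^7 .\]
By \eqref{chain}, the derivatives of order at most five of $\nabla U$, of $f_P$
and of the remainder are $\cO(t^{-3/2})$, $\cO(t^{-5/2})$ and $\cO(t^{-2})$,
respectively. So, up to a $C^5$ function of $\lambda$,
\[\langle v,\cM v^+\rangle=\int_T^\infty\phi\,dt,\qquad
\phi:=-\langle v,\nabla_Q\Gamma\rangle\in\Sigma^6,\]
with $v$ held fixed. By \eqref{chain}, $\phi$ satisfies the bounds of Lemma
\ref{lem:difference} for $k=5$. By \eqref{top}, \eqref{limit} and Euler's
identity for homogeneous functions,
\[\pa_\lambda^5\phi(t,0)=5\,\big(\Gamma_5(t)+o(1)\big)/t .\]
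So by \eqref{log}, $v^+$ is not $C^5$ near $x_0$.\\
$\bullet$ \emph{The asymptotic phase.}
By \eqref{xi} and \eqref{adiabatic},
\[\dot\varphi_1=\phi+(f+g)_{\theta_1}-t\,D\omega_1\,(f+g-X_\Gamma)_w,\qquad
\phi:=t\,\omega_1'\,\omega_1\,\pa_{\theta_1}\Gamma .\]
By \eqref{chain}, the derivatives of order at most three of
$\dot\varphi_1-\phi$ are $\cO(t^{-2})$, and $\phi$ satisfies the bounds of Lemma
\ref{lem:difference} for $k=3$. Moreover
\[\pa_\lambda^3\phi(t,0)
=(\omega_1'\omega_1)(w_*)\,\big(\Gamma_4(t)+o(1)\big)/t,\]
and $\omega_1'\ne0$ by Kepler's third law. So the component $\lim\varphi_1$ of
$\Omega_*$ is not $C^3$ near $x_0$.\hfill$\Box$

%----------------------------------------------------
\section{On completeness and the scattering map}
%----------------------------------------------------

A pair with a common asymptotic velocity may be asymptotically parabolic, or
tend to a rectilinear ellipse. We exclude both cases, almost everywhere, by a
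volume estimate. For the finer structure of the hyperbolic-parabolic set see
{\sc Saari} \cite{Sa}.\\[2mm]
\textbf{Proof of Theorem \ref{thm:complete}:}\\
$\bullet$
Take a state as in the theorem, and let $\cC$ be the partition by equal
asymptotic velocities. Then $\dot P=\cO(t^{-2})$, so that
\begin{equation}\label{external}
P=\cO(1),\qquad Q-t\cM^{-1}P=\cO(\log t).
\end{equation}
Consider a pair $\{i,j\}\in\cC$ with relative position $r=o(t)$, energy
$h=\frac12\bar m\|\dot r\|^2-m_im_j/\|r\|$ and angular momentum $L$. The tidal
force on it is $\cO(t^{-3}\|r\|)$. Thus
\[\dot h=\cO\big(t^{-3}\|r\|\|\dot r\|\big),\quad
\dot L=\cO\big(t^{-3}\|r\|^2\big),\quad
\dot r=\cO\big(|h|^{1/2}+\|r\|^{-1/2}\big).\]
In particular $\dot h=\cO\big(t^{-2}(1+|h|)\big)$, so $h=h^++\cO(1/t)$ for some
$h^+$. The Lagrange-Jacobi identity
\begin{equation}\label{LJ}
\frac{d^2}{dt^2}\,\frac{\bar m\|r\|^2}2
=2h+\frac{m_im_j}{\|r\|}+\cO\big(t^{-3}\|r\|^2\big)
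\end{equation}
and $r=o(t)$ exclude $h^+>0$.

If $h^+<0$, then $r$ is bounded and $L=L^++\cO(t^{-2})$. If $h^+=0$, then
$\dot r=\cO(\|r\|^{-1/2})$. This gives $r=\cO(t^{2/3})$, and then
$\dot h=\cO(t^{-8/3})$ and $\dot L=\cO(t^{-5/3})$. So for some integer $N$ and
all $t\ge N$, each pair satisfies a fixed one of the conditions
\begin{enumerate}[(i)]
\item $-N\le h\le-1/N$ and $\|L\|\ge1/N$,
\item $-N\le h\le-1/N$ and $\|L\|\le Nt^{-2}$,
\item $|h|\le Nt^{-5/3}$, $\|L\|\le N$ and $\|r\|\le Nt^{2/3}$,
\end{enumerate}
and \eqref{external} holds with constant $N$. If all pairs satisfy (i), the
state lies in $\cF^+$.\\
$\bullet$
After integrating out the angular variables, the Liouville measure of a pair is
a multiple of $\ell^{d-2}\,d\ell\,dh\,d\tau$. Here $\ell=\|L\|$, and $\tau$ is
time along the unperturbed radial motion. So the sets (i) and (ii) have volumes
$\cO(1)$ and $\cO(t^{-2})$.

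In (iii), for large $t$, the unperturbed identity \eqref{LJ} gives
$\frac{d^2}{d\tau^2}\|r\|^2\ge ct^{-2/3}$ with $c>0$. So a radial orbit crosses
$\{\|r\|\le Nt^{2/3}\}$ in time $\cO(t)$. The volume of (iii) is therefore
$\cO(t^{-2/3})$. The set \eqref{external} has volume $\cO((\log t)^{dn})$.\\
$\bullet$
Fix $\cC$, $N$ and the types of the pairs, not all of type (i). For each
$t\ge N$, the flow $\Phi_t$ maps the corresponding set of initial states into a
set of volume $\cO(t^{-2/3}(\log t)^{dn})$. By Liouville's theorem it is a null
set. There are countably many such choices.\hfill$\Box$\\[2mm]
Time reversal gives the set $\cF^-$ and transformations $\Omega_*^-$, besides
$\Omega_*^+:=\Omega_*$. We use the modifier \eqref{dollard}. For $n=3$ there are
four Kepler channels. Let $\cF_0$ be the part of the disjoint union of their
spaces $F_0$ on which the energy, in the center of mass frame, is positive.

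\begin{corollary}[Three bodies]\label{cor:three}\quad\\
In the planar or spatial Newtonian three-body problem, almost every state of
positive energy in the center of mass frame lies in the open set
$\cF^+\cap\cF^-$. The scattering map $\Omega_*^+\circ(\Omega_*^-)^{-1}$ is an
analytic symplectomorphism between two open subsets of $\cF_0$ of full measure.
\end{corollary}
\textbf{Proof:}
We use three known facts. For three bodies every singularity is a collision
(Painlev\'e). For $d\ge2$ the states leading to collision form a null set
(Saari; see \cite{FK}). A three-body solution of positive energy which exists
for all $t\ge0$ has asymptotic velocities, not all equal \cite{Cha}. So the
first claim follows from Theorem \ref{thm:complete}.

All four channels have $b\le1$, so the maps $\Omega_*^\pm$ are analytic and
symplectic. They preserve energy and total momentum. By Theorem
\ref{thm:main}.2, each point of $\cF_0$ equals
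$\Phi^{(0)}_{-N}(\Omega_*^+(x))$ for an integer $N$ and some $x\in\cF^+$. It
lies in $\Omega^+_*(\cF^+\cap\cF^-)$ unless $x$ belongs to the null set of the
first claim. The same holds for $\Omega_*^-$.\hfill$\Box$

\appendix

%----------------------------------------------------
\section{Finitely differentiable potentials}
%----------------------------------------------------

For $b=0$ the restriction $\alpha>1/2$ can be removed under the
differentiability hypotheses of \cite[Theorem 5.3]{FKM}. Following \cite{DG}, we
use exact solutions of the Hamilton-Jacobi equation.

\begin{prop}
Let $b=0$, $k\ge2$ and $\alpha>0$. Let the pair potentials be $C^k$ and satisfy
\eqref{decay} for $|\gamma|\le k$. Then parts 1 and 2 of Theorem \ref{thm:main}
hold for a suitable function $S$, defined for $t$ large, locally uniformly in
$P$. For $k\ge3$, $\Omega_*$ is a $C^{k-2}$ symplectomorphism onto its image.
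\end{prop}
\textbf{Proof:}
Now $f=g=0$. Section \ref{sect:free} is unchanged, and the proof of Lemma
\ref{lem:growth} gives $\pa^jP=\cO(1)$ and $\pa^jQ=\cO(t)$ for $j\le k-1$. So
$P(t)$ converges in $C^{k-1}$.\\
$\bullet$
For $\eta$ in a small ball in $\Pi$ and $T$ large, consider the solutions with
$P(T)=\eta$ and $Q(T)=T\cM^{-1}\eta$. For $j=1$ the constants in the Gronwall
argument do not depend on $T$. So $P(t)-\eta=\cO(T^{-\alpha})$ in $C^1$,
uniformly in $t\ge T$. Thus $\eta\mapsto P(t)$ has an inverse on a smaller ball
$\cB$, and this inverse converges in $C^{k-1}$.

By the method of characteristics these solutions lie on graphs
$Q=\nabla S_\cB(t,P)$, where $S_\cB$ solves $E=0$. We have
$\nabla S_\cB=t\cM^{-1}P+o(t)$ and $\pa^\gamma_P\nabla S_\cB=\cO(t)$ for
$|\gamma|\le k-1$. In \eqref{xi} now $B=0$, and
$\pa^jA=\cO(t^{-1-\alpha})$ for $j\le k-2$. So the proofs of parts 1 to 3 in
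section \ref{sect:conj} apply to the orbits with $\cM v^+\in\cB$, with
convergence in $C^{k-2}$.\\
$\bullet$
Apply this to the characteristics of a second function $S_{\cB'}$. It shows that
$\nabla(S_{\cB'}-S_\cB)$ converges in $C^{k-2}$, locally on $\cB\cap\cB'$. Also
\[\pa_t(S_{\cB'}-S_\cB)=U(\nabla S_{\cB'})-U(\nabla S_\cB)=\cO(t^{-1-\alpha}).\]
So $S_{\cB'}-S_\cB$ converges locally in $C^{k-1}$. Glue the $S_\cB$ to a
function $S$ by a locally finite partition of unity on $\Pi$. Then
$\nabla(S-S_\cB)$ converges locally in $C^{k-2}$. So over $\cB$ the
transformations defined by $S$ and by $S_\cB$ differ by the translation of $Q$
by the gradient of a $C^{k-1}$ function of $P$. This preserves all asserted
properties.\hfill$\Box$

\end{document}
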